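\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,a4wide}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{cor}{Corollary}
\newtheorem{remark}{Remark}
\newcommand{\e}{\varepsilon}
\newcommand{\E}{\mathbb E}
\newcommand{\Q}{\mathcal Q}
\newcommand{\x}{\mathbf x}
\newcommand{\nul}{\text{null }}
\begin{document}
\title{A sharp Beurling--Pollard theorem for operator synthesis}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove a Beurling--Pollard theorem for operator synthesis with an arbitrary modulus $\omega$, under the condition that no measure absolutely continuous with respect to the given one has finite energy for the kernel $\omega(d)^{-2}$. For doubling metric spaces and power-like moduli this condition is also necessary. We deduce a capacity criterion for Varopoulos algebras, find the critical exponent for every compact metric space, and show that the criterion fails without the doubling assumption.
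\end{abstract}

\section{Introduction.}

A theorem of Beurling--Pollard type derives the synthesis of a function from its rate of decay near its null set. The prototype says that a function in $A(\mathbb T)\cap\text{Lip}_{1/2}$ admits spectral synthesis \cite{pollard}, and the exponent $1/2$ cannot be lowered \cite{kahane}. Varopoulos \cite{var} proved a version for $C(\mathbb T^n)\hat\otimes C(\mathbb T^m)$ with exponents above $n/2$, and gave counterexamples for $m=n$ with exponents below $n/2$.

Shulman and Turowska \cite{bp} carried the theorem over to the operator synthesis of Arveson \cite{arv}. They take a compact metric space $X$ of Hausdorff dimension $w$, a set $E\subset X\times Y$ with sections $E^y\subset X$, and a function with $|F(x,y)|\le Cd(x,E^y)^\rho$. For $\rho\ge w/2$ they conclude that $F$ annihilates all operators supported in $E$. We know of no later improvement. At $\rho=w/2$ their proof uses that the $w$-dimensional Hausdorff measure of $X$ is finite.

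Our aim is to find the exact condition. It is a condition on capacity rather than on Hausdorff measure. In Section 2 we replace $t^\rho$ by any modulus $\omega$, and prove the theorem whenever no non-zero measure $\sigma\ll\mu$ has finite energy $\iint\omega(d(x,x'))^{-2}d\sigma\,d\sigma$. Here $\mu$ is the given measure on $X$.

In Section 3, the main part of the paper, we prove the converse for all doubling spaces, in particular for all compact subsets of $\mathbb R^n$, and all power-like $\omega$. For $X=\mathbb T^n$, for example, the modulus $t^{n/2}(\log 1/t)^\gamma$ guarantees synthesis if and only if $\gamma\le1/2$. It also follows that the endpoint $\rho=w/2$ is false if only the dimension of $X$ is known.

Sections 4 and 5 contain applications to operator equations and to Varopoulos and Fourier algebras. In Section 6 we show that half the Hausdorff dimension is the critical exponent for every compact metric space, but that the capacity criterion does not extend to all such spaces.

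\section{A Beurling--Pollard theorem in terms of energy.}

We use the terminology of \cite{st1,bp}. Let $(X,d)$ be a compact metric space with a Borel measure $\mu$, and let $(Y,\nu)$ be a standard measure space. Operator synthesis depends only on the measure classes, so we take $\mu$ and $\nu$ finite. A set $E\subset X\times Y$ is {\it pseudo-closed} if its complement is a countable union of measurable rectangles, after null sets are deleted from $X$ and $Y$. An operator $T:L_2(\mu)\to L_2(\nu)$ is {\it supported} in $E$ if $1_VT1_U=0$ for all measurable rectangles $U\times V$ disjoint from $E$.

A {\it Schur multiplier} is a function $F(x,y)=a(x)\cdot b(y)=\sum a_i(x)b_i(y)$, where $a$ and $b$ are bounded measurable $\ell_2$-valued maps. It acts by $F\cdot T=\sum b_iTa_i$. This class contains the space $V_\infty(X,Y)$ of \cite{bp} and, for compact $Y$, the Varopoulos algebra $V(X,Y)=C(X)\hat\otimes C(Y)$. We say that $F$ {\it admits operator synthesis} if $F\cdot T=0$ for all $T$ supported in $\nul F$.

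A {\it modulus} is an increasing homeomorphism $\omega$ of $[0,\infty)$. We put $E^y=\{x:(x,y)\in E\}$ and $d(x,\emptyset)=\omega(\infty)=\infty$, and study the condition
\begin{equation}\label{bp}
|F(x,y)|\le C\,\omega(d(x,E^y)).
\end{equation}
The {\it $\omega$-energy} of a finite positive measure $\sigma$ on $X$ is
$$\iint\frac{d\sigma(x)\,d\sigma(x')}{\omega(d(x,x'))^2}.$$
The space $X$ has {\it zero $\omega$-capacity} if every non-zero $\sigma$ has infinite $\omega$-energy.

Deleting null sets from $X$ and $Y$ preserves (\ref{bp}), so we may assume that $E$ is Borel. For Borel $U\subset X$ the set $\beta(U)=\{y:E^y\cap U\neq\emptyset\}$ is then analytic, hence measurable. If $T$ is supported in $E$, then $T1_U$ vanishes a.e.\ outside $\beta(U)$.

\begin{lemma}\label{local}
Let $T$ be supported in $E$, let $F=a\cdot b$, and suppose that $F\cdot T\ne0$. Then there are $a_0\in\ell_2$, numbers $\eta,M>0$ and a Borel set $A$ of positive measure, with $\|a-a_0\|<\eta/2$ on $A$, such that
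\begin{equation}\label{loc}
\mu(U)\le M\int_{\beta(U)}|v\cdot b(y)|^2\,d\nu(y)
\end{equation}
for all Borel $U\subset A$ and all $v\in\ell_2$ with $\|v-a_0\|<\eta$.
\end{lemma}

\begin{proof}
For measurable $\psi$ with $|\psi|\le1$, define $t_i\in L_2(\mu)$ by $\int t_if\,d\mu=\int(Tf)b_i\psi\,d\nu$. Then $t=(t_i)\in L_2(\mu;\ell_2)$ and
$$\int((F\cdot T)f)\,\psi\,d\nu=\int(a\cdot t)f\,d\mu.$$
Choose $\psi$ so that $a\cdot t$ is not a.e.\ zero. Then the essential range of $(a,t)$ contains a point $(a_0,t_0)$ with $2c=|a_0\cdot t_0|>0$. Let $A$ be the set where both $\|a-a_0\|$ and $\|t-t_0\|$ are less than $\eta/2$. For small $\eta$ we have $|v\cdot t(x)-a_0\cdot t_0|\le c$ whenever $x\in A$ and $\|v-a_0\|<\eta$. Hence
$$c\mu(U)\le\Big|\int_Uv\cdot t\,d\mu\Big|=\Big|\int_{\beta(U)}(T1_U)(v\cdot b)\psi\,d\nu\Big|\le\|T\|\mu(U)^{1/2}\Big(\int_{\beta(U)}|v\cdot b|^2d\nu\Big)^{1/2}.\qedhere$$
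\end{proof}

The last step is the Cauchy--Schwarz argument of \cite{pollard,bp}. The gain comes from using it at a fixed point and at all scales together.

\begin{theorem}\label{pos}
Suppose that no non-zero measure $\sigma\ll\mu$ has finite $\omega$-energy. Let $E$ be pseudo-closed, and let $F$ be a Schur multiplier satisfying (\ref{bp}), or only
\begin{equation}\label{weak}
\int_Y\frac{|F(x,y)|^2}{\omega(d(x,E^y))^2}\,d\nu(y)<\infty\quad\text{for a.e. }x\qquad(0/0=0).
\end{equation}
Then $F\cdot T=0$ for every $T$ supported in $E$. In particular, if $E=\nul F$, then $F$ admits operator synthesis.
\end{theorem}

\begin{proof}
Suppose that $F\cdot T\neq0$. For $x\in A$ apply (\ref{loc}) with $v=a(x)$ and $U=A\cap B(x,r)$, where $B(x,r)$ is the open ball:
$$\mu(A\cap B(x,r))\le M\int_{\{y:\,d(x,E^y)<r\}}|F(x,y)|^2d\nu(y).$$
Integrate over $r>0$ against the positive measure $-d(\omega(r)^{-2})$. This bounds $\int_A\omega(d(x,x'))^{-2}d\mu(x')$ by $M$ times the integral in (\ref{weak}). That integral is bounded on some $A'\subset A$ of positive measure. So $\mu|_{A'}$ has finite energy, a contradiction.
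\end{proof}

The hypothesis holds if $\mu$ is carried by a set of $\sigma$-finite Hausdorff measure $\mathcal H^{\omega^2}$, for a classical reason. Let $\sigma$ have finite energy, and split a set $A$ with $\mathcal H^{\omega^2}(A)<\infty$ into sets $A_i$ of diameter at most $\delta$ with $\sum\omega(\text{diam }A_i)^2\le C$. By Cauchy--Schwarz, $\sigma(A)^2\le C\iint_{d\le\delta}\omega(d)^{-2}d\sigma\,d\sigma$, which tends to $0$ with $\delta$.

\section{The converse theorem for doubling spaces.}

A metric space is {\it doubling} if each ball is covered by a bounded number of balls of half the radius. A modulus is {\it power-like} if, for some $c_1,c_2,C>0$,
$$C^{-1}(s/t)^{c_2}\le\omega(s)/\omega(t)\le C(s/t)^{c_1}\qquad(0<s<t\le1).$$

\begin{theorem}\label{neg}
Let $X$ be compact and doubling, and let $\omega$ be power-like. Suppose that some non-zero $\sigma\ll\mu$ has finite $\omega$-energy. Let $(Y,\nu)$ be the Cantor set with the coin-tossing measure. Then there is $F\in V(X,Y)$ which satisfies (\ref{bp}) with $E=\nul F$ and does not admit operator synthesis.
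\end{theorem}

Throughout the proof $\lambda=(\sqrt5-1)/2$, so that $1=\lambda+\lambda^2$. The main part of $F$ will be a series $\sum\lambda^ng_n$. It vanishes where $(g_n,g_{n+1},g_{n+2})=\pm(1,-1,-1)$ and the other $g_p$ are zero. The operator is a formal sum of kernels carried by these sets, together with compensating terms that make it bounded. Finite energy allows each $g_n$ to be non-zero with summable probability. The weights that keep the operator away from the other $g_p$ are modelled on the martingale of Billard and Kahane for random coverings \cite[Chapter 11]{random}.

We use three known results.
\begin{itemize}
\item (Assouad \cite{assouad}) If $(X,d)$ is doubling, then $(X,d^{1/2})$ is bi-Lipschitz equivalent to a subset of some $\mathbb R^D$.
\item (Grothendieck, see \cite{pisier}) For continuous maps $a,b$ into a Euclidean space, $\|a\cdot b\|_V\le C\sup\|a\|\sup\|b\|$ with an absolute constant $C$.
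\item (Maurey, see \cite[Section 7.1]{ak}) Every bounded operator from a Hilbert space into $L_1(\mu)$ is a bounded operator into $L_2(\mu)$ followed by multiplication by a strictly positive function in $L_2(\mu)$.
\end{itemize}

\medskip\noindent{\bf Step 1. Cubes.}
Replacing $\omega(t)$ by a multiple of $\omega(t^2)$, we may assume that $X\subset[0,1/2)^D$, with the maximum norm, and that $\omega(1)=1$. Let $r_n$ be the largest number $2^{-i}$ with $\omega(r_n)\le\lambda^n$. Then $\omega(r_n)\asymp\lambda^n$, $r_n\le Cr_{n+1}$ and $r_{n+i}\le C2^{-ci}r_n$. Half-open dyadic cubes of side $r_n$ are said to have {\it level} $n$. Write $j'=\lfloor\sqrt j\rfloor$.

The restriction of $\mu$ to some set of positive measure has finite energy. Translate $X$ by a random vector in $[0,1/2)^D$. A given point then lies within $2r_n$ of the boundary of its cube of level $(n+3)'$ with probability at most $Cr_n/r_{(n+3)'}$, which is summable. By the Borel--Cantelli lemma we can fix the translation, a compact set $K$ of positive measure and a large $n_0$ such that:
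\begin{itemize}
\item[(a)] the potential $\int_K\omega(|x-z|)^{-2}d\mu(z)$ is bounded for $x\in K$;
\item[(b)] for $n\ge n_0$, points of $K$ at distance at most $2r_n$ lie in one cube of level $(n+3)'$.
\end{itemize}
It suffices to construct the operator for $\mu|_K$. So assume that $\mu$ is a probability measure on $K$, and write $|U|=\mu(U)$. By (a), a ball of radius $Cr_n$ has measure $O(\lambda^{2n})$.

Let $\Q_n$ be the set of cubes of level $n$ and positive measure. Cubes of different levels are regarded as distinct. They form a tree with bounded branching, and $Q\le H$ means that $H$ is $Q$ or an ancestor of $Q$. Discarding a null set, we write $Q_n(x)$ for the cube of $\Q_n$ containing $x$. Two cubes of one level {\it touch} if their closures meet.

For $Q\in\Q_n$, $n\ge2$, let $Q^*$ be the union of the cubes touching the grandparent of $Q$, and put
$$m(Q)=n^{-2}\lambda^{2n}+\sup\{\lambda^{-i/2}|H^*|:\ i\ge0,\ H\in\Q_{n+i},\ H\le Q\},\qquad\theta(Q)=\lambda^{-2n}m(Q).$$
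Then
\begin{equation}\label{m}
m(Q)\ge|Q^*|,\qquad n^{-2}\le\theta(Q)\le C,\qquad m(H)\le\lambda^{1/2}m(Q)\ \text{ for each child $H$ of $Q$}.
\end{equation}
The numbers $\mathcal E_n=\lambda^{-2n}\sum_{Q\in\Q_n}|Q^*|^2$ are summable, because the energy is finite. By Cauchy--Schwarz,
\begin{equation}\label{sum}
\sum_n\sum_{Q\in\Q_n}|Q^*|\theta(Q)\le\sum_n\Big(Cn^{-2}+\sum_{i\ge0}\lambda^{i/2}(\mathcal E_n\mathcal E_{n+i})^{1/2}\Big)<\infty.
\end{equation}

For $n\ge n_0$ let $P(Q)$ be the nearest ancestor of $Q$ with $|P(Q)|\ge2m(Q)$. Put $\Omega(Q)=P(Q)\setminus Q^*$, so that $|\Omega(Q)|\ge|P(Q)|/2$. For $g\in L_2(\mu)$ let $g_H$ be the mean of $g$ over $H$, and put
$$\delta(Q,Q')=\Big|\int_{Q'}(g-g_{P(Q)})\,d\mu\Big|^2.$$

\begin{lemma}\label{bessel}
With $Q'$ running over $\Q_{N+2}$,
$$\sum_{N\ge n_0}\sum_{Q\in\Q_N}\frac1{m(Q)}\Big(\sum_{Q'\le Q}\delta(Q,Q')+\frac{|Q|^2}{|P(Q)|^2}\sum_{Q'\le P(Q)}\delta(Q,Q')\Big)\le C\|g\|_2^2.$$
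\end{lemma}

\begin{proof}
Let $D_Hg$ equal $g_{H'}-g_H$ on each child $H'$ of $H$, and $0$ outside $H$. Then $\sum_H\|D_Hg\|^2\le\|g\|^2$. For $Q'\le P=P(Q)$, the function $1_{Q'}-|Q'||P|^{-1}1_P$ has squared norm at most $|Q'|$, and it lies in the sum of the ranges of the $D_H$ with $Q'<H\le P$. Hence
$$\delta(Q,Q')\le|Q'|\sum_{Q'<H\le P}\|D_Hg\|^2.$$
We show that the resulting coefficient of each $\|D_Hg\|^2$ is bounded. Write $m_N=m(Q_N(x))$ and $P_N=P(Q_N(x))$. By (\ref{m}),
\begin{equation}\label{geo}
\sum_{N:\,2m_N\ge s}m_N^{-\gamma}\le Cs^{-\gamma}\qquad(\gamma=1,2).
\end{equation}

In the first sum, the child $H'$ of $H$ with $Q'\le H'$ has $|H'|<2m(Q)$, by the minimality of $P(Q)$. The coefficient is therefore at most $\sum_{H'}\int_{H'}\sum_{N:\,2m_N>|H'|}m_N^{-1}\,d\mu\le C$.

In the second sum the coefficient is at most
$$|H|\int\sum_{N:\,H\le P_N}\frac{|Q_N(x)|}{m_N|P_N|^2}\,d\mu(x).$$
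Let $H_x$ be the lowest cube with $H\le H_x$ and $x\in H_x$. The terms with $2m_N\ge|H_x|$ add up to at most $C|H_x|^{-2}$, by (\ref{geo}). In the other terms $P_N=H_x$, and the child $H'$ of $H_x$ containing $x$ satisfies $|Q_N(x)|\le|H'|<2m_N$. By (\ref{geo}) they also add up to at most $C|H_x|^{-2}$. Finally, $|H_x|\ge|H|$ and $\mu\{x:|H_x|\le t\}\le t$, so $\int|H_x|^{-2}d\mu\le2/|H|$.
\end{proof}

\medskip\noindent{\bf Step 2. The function.}
For $Q\in\Q_n$ choose an integer $\alpha(Q)\le n-3$ with $2^{\alpha(Q)-n}\asymp\theta(Q)$. Thus $n-\alpha(Q)\le C\log n$. Let $\bar\alpha(Q)$ be the maximum of $\alpha$ over $Q$, its parent and its grandparent. Define the sets of integers
$$I(Q)=(\bar\alpha(Q),n-2]\cup\{n+1\},\qquad I'(Q)=(\alpha(Q),n+3].$$
For $n\ge n_0$ put
$$M_j=2^{\lceil j^{1/4}\rceil},\qquad J(Q)=\Big\lfloor n^{-4}\lambda^{-2n}\prod_{j\in I(Q)}M_j^{-1}\Big\rfloor\ge J_n:=\lambda^{-2n}\exp(-n^{1/3}).$$

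A {\it coding} is a choice of numbers $e_j(H)\in\{1,\dots,M_j\}$ for all $j\geq 1$ and $H\in\Q_{j'}$, and $h(Q)\in\{1,\dots,J(Q)\}$ for all cubes $Q$ of level at least $n_0$. For a point or a cube lying in $H\in\Q_{j'}$, the symbol $e_j$ means $e_j(H)$. The {\it label} of $Q\in\Q_n$ is
$$\ell(Q)=\big(n,\ I(Q),\ (e_j(Q))_{j\in I(Q)},\ h(Q),\ \text{position of $Q$ in its grid modulo }2\big).$$
There are at most $Cn^{-3}\lambda^{-2n}$ possible labels of level $n$, and distinct touching cubes have distinct labels. Two distinct cubes {\it collide} if they have the same label. If all the numbers in the coding are chosen independently and uniformly, two given cubes of level $n$ collide with probability at most $1/J_n$. The coding will be fixed in Lemma~\ref{bound}; the constants $C$ do not depend on it.

The coordinates of $Y$ are independent fair variables $u_{j,e}\in\{0,1\}$, $b_\ell\in\{0,1\}$ and $\e_\ell\in\{\pm1\}$, where $1\le e\le M_j$ and $\ell$ runs over the possible labels. We write $\E$ for integration with respect to $\nu$. For $Q\in\Q_n$ and $\ell=\ell(Q)$ put $I(\ell)=I(Q)$, and define the events
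\begin{align*}
B_\ell&=\{u_{j,e_j(Q)}=1\text{ for }\bar\alpha(Q)<j\le n-2,\ \text{ and }=0\text{ for }j=n+1\},\\
S_Q&=\{u_{j,e_j(Q)}=1\text{ for }\alpha(Q)<j\le n,\ \text{ and }=0\text{ for }j=n+1,n+2,n+3\}.
\end{align*}
The first depends only on $\ell$. We have $\nu(S_Q)\asymp\theta(Q)$, and $\nu(B_\ell)$ is at most a constant times the sum of $\theta$ over $Q$, its parent and its grandparent.

Let $L_p(z)$ be the set of labels of the cubes touching $Q_p(z)$. By (b), the values $e_j$ recorded in these labels are $e_j(z)$. For $Q\in\Q_n$ the following hold.
\begin{itemize}
\item[(i)] If $H\le Q$ has level $n$, $n+1$ or $n+2$, then $S_Q\subset B_{\ell(H)}$.
\item[(ii)] If $z$ and $Q$ lie in one cube of level $(n+3)'$, and $\ell\in L_p(z)$ with $p\notin\{n,n+1,n+2\}$, then $B_\ell\cap S_Q=\emptyset$ or $I(\ell)\cap I'(Q)=\emptyset$.
\item[(iii)] If $\ell\in L_p(z)$, $\tilde\ell\in L_q(z)$ and $q\ge p+3$, then $B_\ell\cap B_{\tilde\ell}=\emptyset$ or $I(\ell)\cap I(\tilde\ell)=\emptyset$.
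\end{itemize}
Statement (i) is immediate. In (ii), if the index sets meet, the two events prescribe opposite values at $j=p+1$ when $p<n$, and at $j=\min(p-2,n+3)$ when $p\ge n+3$. In (iii) they do so at $j=p+1$.

For $Q\in\Q_n$ take a continuous function $0\le\varphi_Q\le1$, equal to $1$ within distance $r_n/4$ of $Q$ and to $0$ at distance at least $r_n/2$. Put
$$g_n=\sum_{Q\in\Q_n}\varphi_Q\otimes1_{B_{\ell(Q)}}b_{\ell(Q)}\e_{\ell(Q)},\qquad F_0=\sum_{n\ge n_0}\lambda^ng_n.$$
Group the terms of $g_n$ by label. Since $\sum_Q\varphi_Q\le3^D$, Grothendieck's inequality gives
$$\|\lambda^ng_n\|_V\le C\lambda^n(n^{-3}\lambda^{-2n})^{1/2}=Cn^{-3/2}.$$
Thus $F_0\in V(X,Y)$.

Let $E$ be the set of $(x,y)\in X\times Y$ such that $F_0(x,y)=0$ and each $g_n(\cdot,y)$ is constant on $B(x,r_n/4)$. This set is closed, because each $g_n$ is continuous and depends on finitely many coordinates of $y$. If $x_0\in E^y$, then
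$$|F_0(x,y)|\le C\sum_{n:\,r_n\le4|x-x_0|}\lambda^n\le C\omega(|x-x_0|).$$
So $F_0$ and $E$ satisfy (\ref{bp}).

\medskip\noindent{\bf Step 3. The operator.}
By (\ref{sum}), the sum of $\nu(B_{\ell(Q)})$ over all $p\ge n_0$ and all $Q$ touching $Q_p(z)$ is an integrable function of $z$. It does not depend on the coding. Fix a set $A$ of positive measure on which it is bounded. Put
$$\gamma_\ell=1+1_{B_\ell}(1-2b_\ell),\qquad R(z)=1_A(z)\prod_{p\ge n_0}\prod_{\ell\in L_p(z)}\gamma_\ell.$$
The factor $\gamma_\ell$ vanishes when $1_{B_\ell}b_\ell=1$. Integration in $b_\ell$ turns $\gamma_\ell$ into $1$ and $\gamma_\ell^2$ into $1+1_{B_\ell}$. So the partial products form a martingale, with second moments at most $\E\prod_p(1+C\sum_{\ell\in L_p(z)}1_{B_\ell})$. Split the levels into residue classes modulo $3$ and apply H\"older's inequality. By (iii), within one class the probability of an intersection of events of different levels is at most the product of their probabilities. Hence
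\begin{equation}\label{R}
\E R(z)^2\le C.
\end{equation}
Omitting any set of factors $\gamma_\ell$ from $R$ amounts to integrating out the corresponding $b_\ell$. Let $R_n$ be $R$ with the factors of levels $n,n+1,n+2$ omitted.

Let $\pi$ be the law of the random sequence $\x=(x,(z_N)_{N\ge n_0})$ defined as follows. The point $x$ has law $\mu$. Given $x$, the $z_N$ are independent, and $z_N$ is distributed according to $\mu$ normalized on $\Omega(Q_N(x))$. The unconditional law of $z_N$ has density at most $2N$, since each cube $P\ni z$ of level less than $N$ contributes at most $2\sum_{P(Q)=P}|Q|/|P|\le2$ to it.

Write $\ell_p=\ell(Q_p(x))$ and $\e_p=\e_{\ell_p}$, and put
$$s_n=\frac{1_{S_{Q_n(x)}}}{\nu(S_{Q_n(x)})},\qquad\kappa_n=\prod_{p=n}^{n+2}\Big(2b_{\ell_p}\prod_\ell2(1-b_\ell)\Big).$$
The inner product is over the labels $\ell\ne\ell_p$ in $L_p(x)\cup L_p(z_n)\cup L_p(z_{n+1})\cup L_p(z_{n+2})$. Thus $\E s_n=\E\kappa_n=1$, $s_n\le Cn^2$ and $\kappa_n\le C$.

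Let $G_N$ be the set of $\x$ for which $x$ and $z_N$ lie in one cube of level $(N+3)'$, and $\ell_p\notin L_p(z_N)$ for all $p\ge n_0$ with $|p-N|\le2$. For $f\in L_\infty(\mu)$ and $N\in\{n,n+1,n+2\}$ define
$$Z_{n,N}(\x)=\lambda^{-n}s_n\kappa_n\big(R_n(x)f(x)-1_{G_N}R_n(z_N)f(z_N)\big),$$
with $Z_{n,N}=0$ for $n<n_0$. Finally put
$$U_Nf=\int\e_N\,(Z_{N,N}-Z_{N-1,N}-Z_{N-2,N})\,d\pi,\qquad W_nf=\int\e_n\e_{n+1}\e_{n+2}\,Z_{n,n+2}\,d\pi.$$
The $Z_{n,N}$ do not depend on the signs $\e_\ell$. Hence all the functions $U_Nf$ and $W_nf$ are pairwise orthogonal in $L_2(\nu)$.

\begin{lemma}\label{bound}
There is a coding for which $\sum_N\|U_Nf\|^2+\sum_n\|W_nf\|^2$ is bounded on the unit ball of $L_\infty(\mu)$.
\end{lemma}

\begin{proof}
Let $\|f\|_\infty\le1$. Call a sequence of non-negative numbers {\it negligible} if it depends on the coding but not on $f$, and its averages over all codings are summable. It suffices to bound our sum by a constant plus the sum of a negligible sequence. By (\ref{R}),
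\begin{equation}\label{crude}
\E|Z_{n,N}(\x)|^2\le CN^4\lambda^{-2N},
\end{equation}
so we may ignore finitely many terms.

The sequence $\pi(G_N^c)$ is negligible. Indeed, if $z_N$ can leave the cube of level $(N+3)'$ containing $x$, that cube has measure less than $2m(Q_N(x))\le C\lambda^{2N}$, and there are at most $2^{C\sqrt N}$ cubes of that level. Since $z_N\notin Q_N(x)^*$, the other condition in the definition of $G_N$ can fail only through a collision.

Write $\|U_Nf\|^2$ and $\|W_nf\|^2$ as integrals over pairs $(\x,\tilde\x)$. Call a pair {\it diagonal} if $x$ and $\tilde x$ lie in the same cube of level $N$, respectively $n$.

\smallskip
{\it Off-diagonal pairs for $W_n$.} Such a pair contributes only if the cubes of $x$ and $\tilde x$ collide at both levels $n$ and $n+1$. By (\ref{crude}), the average contribution is at most $Cn^4\lambda^{-2n}/(J_nJ_{n+1})$, which is summable.

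\smallskip
{\it Off-diagonal pairs for $U_N$.} Such a pair contributes only if $Q_N(x)$ and $Q_N(\tilde x)$ collide. Call $x,z_{N-2},\dots,z_{N+2}$ the points of $\x$, and put $q=\lfloor\sqrt{N/2}\rfloor$. The pairs for which a point of $\x$ lies within $3r_q$ of a point of $\tilde\x$ have measure at most $CN\lambda^{2q}$. Their average contribution is at most $CN^5\lambda^{2q}\exp(N^{1/3})$, which is summable.

Fix any other pair. The values $e_j(x)$ and $e_j(\tilde x)$, $j\ge N/2$, are now chosen independently, so the collision has probability at most $CN^4\lambda^{2N}$. Suppose it occurs, and let $\ell$ be the common label. Call the coding {\it exceptional} for the pair in either of two cases:
\begin{itemize}
\item $e_j(x)=e_j(\tilde x)$ for some $j\in[N/2,N+3]\setminus I(\ell)$;
\item at some level $p\ge\sqrt N$ there is a second collision, between a cube touching the cube of a point of $\x$ and a cube touching the cube of a point of $\tilde\x$.
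\end{itemize}
The conditional probability of this is at most $CN2^{-(N/2)^{1/4}}+C\sum_{p\ge\sqrt N}1/J_p$. This remains summable after multiplication by $N^8$. So by (\ref{crude}) the exceptional cases are negligible.

In the remaining case we claim that $\E\,\Psi(\x)\overline{\Psi(\tilde\x)}=0$, where $\Psi=Z_{N,N}-Z_{N-1,N}-Z_{N-2,N}$. Among the $b$-variables of level at least $\sqrt N$, only $b_\ell$ occurs in both factors. Integrating out the others replaces $\Psi(\x)$ by
$$2b_\ell\,\lambda^{-N}\,\xi(x)\,\big(R^-(x)f(x)-1_{G_N}R^-(z_N)f(z_N)\big),\qquad\xi=s_N-\lambda s_{N-1}-\lambda^2s_{N-2},$$
and similarly for $\tilde\x$. Here $R^-$ retains only the factors of level less than $\sqrt N$. The functions $\xi(x)$ and $\xi(\tilde x)$ depend only on variables $u_{j,e}$ with $N/2\le j\le N+3$, which occur in no other factor. The only variables they share are those defining $B_\ell$. Given these, by (i), each of the two has conditional mean
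$$(1-\lambda-\lambda^2)\,1_{B_\ell}/\nu(B_\ell)=0.$$
This proves the claim.

\smallskip
{\it Diagonal pairs.} The branching is bounded, and the signs are constant for $x$ in a cube of level $N+2$. So the diagonal pairs contribute at most a constant times
\begin{equation}\label{diag}
\sum_N\sum_{n=N-2}^N\ \sum_{Q'\in\Q_{N+2}}\E\Big|\int_{x\in Q'}Z_{n,N}\,d\pi\Big|^2.
\end{equation}
Fix $N,n,Q'$. Let $Q$ and $Q^0$ be the ancestors of $Q'$ of levels $N$ and $n$, and put $P=P(Q)$, $\Omega=\Omega(Q)$. Consider the quadratic form on $L_2(\mu)$
$$\Phi(g)=\E\Big|\int_{x\in Q'}\kappa_n\big(g(x)-1_{G_N}g(z_N)\big)\,d\pi\Big|^2.$$
Let $R^0$ be $R_n$ with all factors $\gamma_\ell$ omitted for which $I(\ell)$ meets $I'(Q^0)$. By (ii), on $S_{Q^0}$ we can replace $R_n$ by $R^0$ in $Z_{n,N}$. Now $s_n$, $\kappa_n$ and $R^0$ depend on disjoint sets of coordinates, and $R^0f$ is a conditional expectation of the $L_2(\mu)$-valued variable $Rf$. Jensen's inequality and $m(Q^0)\ge m(Q)$ give
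\begin{equation}\label{jensen}
\E\Big|\int_{x\in Q'}Z_{n,N}\,d\pi\Big|^2=\frac{\lambda^{-2n}}{\nu(S_{Q^0})}\,\E\,\Phi(R^0f)\le\frac C{m(Q)}\,\E\,\Phi(Rf).
\end{equation}

For $x\in Q'$, the weight $\kappa_n$, the set $G_N$ and the law of $(z_n,z_{n+1},z_{n+2})$ depend on $x$ only through $Q'$. Put $\tilde g=g-g_P$ and write
$$g(x)-1_{G_N}g(z_N)=\tilde g(x)-\tilde g(z_N)+1_{G_N^c}\,g(z_N).$$
We estimate $\Phi$ term by term. The first term gives at most $C\delta(Q,Q')$. The third gives at most $C|Q'|\int_{x\in Q'}1_{G_N^c}|g(z_N)|^2d\pi$.

For the second term, fix the two points among $z_n,z_{n+1},z_{n+2}$ other than $z_N$; by Jensen's inequality a bound uniform in them suffices. Then $\kappa_n=\kappa'\zeta(z_N)$, where $\kappa'\le C$ collects the factors coming from $x$ and these two points, and $\zeta(z)\le C$ collects the remaining ones. The function $\zeta$ is constant on cubes of level $N+2$, and $\E\zeta(z)=1$. The variables $\zeta(z)$ and $\zeta(z')$ are independent unless $|z-z'|\le3r_n$ or $(z,z')\in\mathcal C$. Here $\mathcal C$ is the set of pairs for which a cube touching $Q_p(z)$ collides with one touching $Q_p(z')$, for some $p\in\{n,n+1,n+2\}$. Separating mean and variance, we get
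$$\E\Big|\int_\Omega\zeta\tilde g\,d\mu\Big|^2\le\Big|\int_\Omega\tilde g\,d\mu\Big|^2+C\sum_{Q''\le P}\delta(Q,Q'')+C\iint_{\mathcal C\cap\Omega^2}|\tilde g(z)\tilde g(z')|\,d\mu\,d\mu,$$
where $Q''$ runs over $\Q_{N+2}$. The first term on the right is absorbed by the second, since $\int_\Omega\tilde g=-\int_{P\cap Q^*}\tilde g$ and $Q^*$ consists of boundedly many cubes of level $N+2$. This expression enters the bound for $\Phi(g)$ with the factor $C|Q'|^2/|P|^2$.

Now take $g=Rf$ and insert these bounds in (\ref{jensen}) and (\ref{diag}). By Lemma~\ref{bessel} and (\ref{R}), the terms containing $\delta$ add up to at most $C\,\E\|Rf\|_2^2\le C$. In the other terms use $\E|g(z)|^2\le C$ and $|Q'|\le m(Q)$. For given $N$ and $n$ they add up to at most
$$C\pi(G_N^c)+C\sum_{Q'}|Q'|\,\frac{(\mu\times\mu)(\mathcal C\cap\Omega^2)}{|\Omega|^2}.$$
The last sum has average at most $C/J_n$, so this is negligible.
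\end{proof}

\begin{proof}[Proof of Theorem \ref{neg}]
Fix the coding given by Lemma~\ref{bound}. Then $T_0=\sum U_N+\sum W_n$ converges strongly to a bounded operator $L_\infty(\mu)\to L_2(\nu)$.

We first locate its support. Suppose that $s_n\kappa_nR_n(x)\ne0$ at $y$. By (i) and the definitions of $\kappa_n$ and $R_n$, on the ball $B(x,r_p/4)$ the function $g_p(\cdot,y)$ equals $\e_p$ for $p=n,n+1,n+2$, and $0$ for all other $p$. Hence
\begin{equation}\label{inE}
(x,y)\in E\quad\text{provided that}\quad\e_{n+1}=\e_{n+2}=-\e_n.
\end{equation}
Similarly, if $s_n\kappa_n1_{G_N}R_n(z_N)\ne0$ at $y$, then every $g_p(\cdot,y)$ vanishes on $B(z_N,r_p/4)$, so $(z_N,y)\in E$.

Let $U\subset X$ be open and $V\subset Y$ clopen, with $(U\times V)\cap E=\emptyset$, and let $f$ vanish outside $U$. On $V$ all the terms of $T_0f$ containing $f(z_N)$ vanish. For large $n$ the set $V$ does not depend on the signs of level at least $n$. By (\ref{inE}), the terms containing $s_n\kappa_nR_n(x)f(x)$ then vanish on $V$ as well. We may therefore regroup the remaining terms by $n$. The $n$-th group contains the factor
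$$\e_n-\e_{n+1}-\e_{n+2}+\e_n\e_{n+1}\e_{n+2},$$
which is zero unless $\e_{n+1}=\e_{n+2}=-\e_n$. By (\ref{inE}) again, $T_0f=0$ on $V$.

Next let $\tau$ be the bounded functional on $V(X,Y)$ with $\tau(f\otimes\psi)=\E(\psi\,T_0f)$. By the orthogonality of the signs, only $U_N$ contributes to $\tau(g_N)$. Where the relevant weights are non-zero, $g_N(x,y)=\e_N$ and $g_N(z_N,y)=0$. Also $\E\,s_n\kappa_nR_n(x)=1_A(x)$. Hence
$$\tau(g_N)=|A|\,(c_N-c_{N-1}-c_{N-2}),$$
where $c_n=\lambda^{-n}$ for $n\ge n_0$ and $c_n=0$ otherwise. This vanishes for $N\ge n_0+2$, and the first two terms give
$$\tau(F_0)=(2-\lambda)|A|\ne0.$$

If $\psi$ depends on finitely many coordinates, then the transpose of $T_0$ sends $\psi$ to an element of $L_1(\mu)$. Indeed, only finitely many $U_N$ and $W_n$ contribute, and the laws of the $z_N$ are absolutely continuous. By density the transpose maps $L_2(\nu)$ into $L_1(\mu)$. Maurey's theorem gives a strictly positive $\phi\in L_2(\mu)$ and a bounded $T:L_2(\mu)\to L_2(\nu)$ with $T_0f=T(\phi f)$. Then $1_VT1_U=0$ for $U$ and $V$ as above. Every compact rectangle disjoint from $E$ lies in such a $U\times V$, so by regularity $T$ is supported in $E$. Moreover $\E\,(F_0\cdot T)\phi=\tau(F_0)\ne0$.

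It remains to make the null set equal to $E$. Choose continuous functions $p_j\ge0$ and clopen sets $V_j$ such that $\text{supp }p_j\times V_j$ misses $E$ and the sets $\{p_j>0\}\times V_j$ cover the complement of $E$. By compactness, $d(x,E^y)$ is bounded below on each $\text{supp }p_j\times V_j$. So for sufficiently small $\eta_j>0$ the function $F_1=\sum\eta_jp_j\otimes1_{V_j}$ lies in $V(X,Y)$ and satisfies (\ref{bp}). Also $F_1\cdot T=0$. Since $F_0$ is real, $F=F_0+iF_1$ has null set $E$, satisfies (\ref{bp}), and has $F\cdot T\ne0$.
\end{proof}

Theorems \ref{pos} and \ref{neg} together give the criterion.

\begin{cor}\label{crit}
Let $X$ be compact and doubling, and let $\omega$ be power-like. The following are equivalent.
\begin{itemize}
\item For all $(Y,\nu)$, all pseudo-closed $E$ and all Schur multipliers $F$, condition (\ref{bp}) implies that $F\cdot T=0$ for every $T$ supported in $E$.
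\item No non-zero measure $\sigma\ll\mu$ has finite $\omega$-energy.
\end{itemize}
If $\mu(B(x,r))\asymp r^w$ for all $x\in X$ and $r\le1$, these conditions hold if and only if
\begin{equation}\label{test}
\int_0^1\frac{t^{w-1}}{\omega(t)^2}\,dt=\infty,
\end{equation}
and then $X$ has zero $\omega$-capacity.
\end{cor}

\begin{proof}
Only the last assertion needs proof. If the integral converges, $\mu$ has finite energy. Conversely, $X$ splits into $O(r^{-w})$ sets of diameter less than $r$, so $(\sigma\times\sigma)\{d<r\}\ge cr^w$ for every probability measure $\sigma$. Integrating against $-d(\omega^{-2})$ shows that (\ref{test}) makes the energy of $\sigma$ infinite.
\end{proof}

\begin{remark}\label{endpoint}\rm
Theorem 1 of \cite{bp}, as stated in the arXiv version, allows $\rho=w/2$ for every compact space of Hausdorff dimension $w$. This needs an extra hypothesis for each $w>0$. Take an integer $D>w$ and a large $n_1$. Consider the Cantor set in $\mathbb R^D$ whose $n$-th generation consists of $2^{Dn}$ corner cubes of side $\delta_n=((n+n_1)^22^{-Dn})^{1/w}$. It has dimension $w$. For $\omega(t)=t^{w/2}$, its natural measure has energy at most $C\sum2^{-Dn}\delta_n^{-w}<\infty$, so Theorem~\ref{neg} applies. The proof in \cite{bp} assumes in effect that $\mathcal H^w(X)<\infty$, a case covered by Theorem~\ref{pos}.
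\end{remark}

\section{An application to linear operator equations.}

Let $\{A_k\}$ and $\{B_k\}$ be commutative families of normal operators on separable Hilbert spaces, with $\sum\|A_k\|^2<\infty$ and $\sum\|B_k\|^2<\infty$. Put $\Delta(T)=\sum B_kTA_k$. Regard the joint spectra as compact subsets of $\ell_2$, and let $\mu$ be a scalar spectral measure of $\{A_k\}$.

\begin{cor}
Suppose that $\iint\|x-x'\|^{-2n}d\sigma\,d\sigma=\infty$ for every non-zero $\sigma\ll\mu$. Then $\ker\Delta^n=\{T:\|\Delta^j(T)\|^{1/j}\to0\}$.
\end{cor}

\begin{proof}
We follow \cite[Section 3]{bp}. Decomposing into cyclic subspaces, we may assume that $\Delta(T)=F\cdot T$ with $F(x,y)=\sum x_ky_k$. By \cite[Proposition 4.7]{st2}, the set on the right consists of the operators supported in $E=\nul F$. Since $F$ is Lipschitz in $x$, the function $F^n$ satisfies (\ref{bp}) with $\omega(t)=t^n$. Apply Theorem~\ref{pos}.
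\end{proof}

\section{Applications to Varopoulos and Fourier algebras.}

Let $Y$ be compact and metrizable, and let $E\subset X\times Y$ be closed. Denote by $J_V(E)$ the closure in $V(X,Y)$ of the functions vanishing near $E$. We use the following link with operator synthesis (see \cite[Section 6]{st1} and \cite[Section 4]{bp}):
\begin{equation}\label{link}
F\in J_V(E)\iff F\cdot T=0\text{ for all finite $\mu,\nu$ and all $T$ supported in }E.
\end{equation}
The implication from left to right follows from $\|F\cdot T\|\le\|F\|_V\|T\|$ and a partition of unity. Conversely, by Grothendieck's theorem a functional $\tau$ annihilating $J_V(E)$ has the form $\tau(F)=\int(F\cdot T)1\,d\nu$ for some $\mu,\nu$ and some $T$, which is then supported in $E$.

Say that $X$ has {\it property $BP(\omega)$} if (\ref{bp}) implies $F\in J_V(E)$ for all such $Y$ and $E$ and all $F\in V(X,Y)$. Theorems \ref{pos} and \ref{neg} and (\ref{link}) give the next result at once.

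\begin{theorem}\label{varo}
A compact metric space of zero $\omega$-capacity has property $BP(\omega)$. If $X$ is doubling and $\omega$ is power-like, then $X$ has property $BP(\omega)$ if and only if it has zero $\omega$-capacity.
\end{theorem}

\begin{cor}
Let $f\in A(\mathbb T^n)$ satisfy $|f(t)|\le C\omega(d(t,\nul f))$, where $\omega$ satisfies (\ref{test}) with $w=n$. Then $f$ admits spectral synthesis.
\end{cor}

\begin{proof}
The torus has zero $\omega$-capacity by the proof of Corollary~\ref{crit}. So Theorem~\ref{varo} applies to $F(x,y)=f(x+y)$ and $E=\nul F$. By \cite[Theorem 8.2.1]{var}, $F\in J_V(E)$ if and only if $f$ admits synthesis in $A(\mathbb T^n)$. This is the transference used in \cite[Section 4]{bp}.
\end{proof}

Our counterexamples are not translation invariant, and we do not prove the converse of this corollary.

\section{Spaces that are not doubling.}

The critical exponent can be found without any assumption on $X$.

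\begin{theorem}
Let $X$ be a compact metric space of Hausdorff dimension $w\le\infty$. Then $X$ has property $BP(t^\rho)$ for $\rho>w/2$, and does not have it for $0<\rho<w/2$.
\end{theorem}

\begin{proof}
For $\rho>w/2$, the case treated in \cite{bp}, we have $\mathcal H^{2\rho}(X)=0$, and Theorem~\ref{varo} applies.

Let $\rho<w/2$. Choose an integer $k$ and $s\le1$ with $2\rho<ks<w$. Keleti, M\'ath\'e and Zindulka \cite{kmz} proved that a compact metric space of Hausdorff dimension greater than $k$ has a Lipschitz map onto $[0,1]^k$. Applied to $(X,d^s)$, this gives an $s$-H\"older surjection $\chi:X\to[0,1]^k$.

Lebesgue measure on the cube has finite energy for the modulus $t^{\rho/s}$. Let $\tilde F$, $\tilde E$ and $\tilde T$ be given by Theorem~\ref{neg}, and let $F$ and $E$ be the pull-backs of $\tilde F$ and $\tilde E$ under $\chi\times\text{id}$. Then $|F(x,y)|\le Cd(x,E^y)^\rho$. Take a measure $\mu$ on $X$ whose image under $\chi$ is Lebesgue measure, and let $W$ be the isometry $f\mapsto f\circ\chi$. Then $T=\tilde TW^*$ is supported in $E$, and $(F\cdot T)W=\tilde F\cdot\tilde T\ne0$. Now use (\ref{link}).
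\end{proof}

The capacity criterion itself, however, does not extend.

\begin{theorem}
For $\omega(t)=t$ there is a compact metric space which has property $BP(\omega)$ but does not have zero $\omega$-capacity.
\end{theorem}

\begin{proof}
We choose finite regular graphs $\Gamma_i$ with $N_i$ vertices inductively. Put $L_0=1$, $L_i=N_1\cdots N_i$, $d_i=iL_{i-1}^{-1/2}$ and $l_i=d_i/i^2$. We require that:
\begin{itemize}
\item averaging over neighbours in $\Gamma_i$ has norm at most $l_i/i^2$ on functions of mean zero;
\item each ball of radius $i^2$ in $\Gamma_i$ has at most $i^{-4}N_i$ vertices;
\item $d_{i+1}\le l_i$.
\end{itemize}
Non-bipartite Ramanujan graphs \cite{lps} of large fixed degree satisfy the first condition, and they satisfy the other two when $N_i$ is large.

On $X=\prod\Gamma_i$ put $d(x,x')=\min(d_i,\,l_i\,\text{dist}(x_i,x_i'))$, where $i$ is the first index at which $x$ and $x'$ differ. The third condition makes this a metric. The uniform measure has energy at most
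$$\sum_iL_{i-1}^{-1}(d_i^{-2}+i^{-4}l_i^{-2})=2\sum_i i^{-2}<\infty.$$

Let $F=a\cdot b\in V(X,Y)$ satisfy $|F(x,y)|\le d(x,E^y)$. After scaling, we may assume that $a$ and $b$ are continuous and have norm at most $1$. Suppose that $F\cdot T\ne0$ for some probability measures $\mu,\nu$ and some $T$ supported in $E$. Take $A,\eta,M$ from Lemma~\ref{local}. Let $i$ be so large that $a$ oscillates by less than $\eta/2$ on each cylinder obtained by fixing the first $i-1$ coordinates.

Fix such a cylinder meeting $A$. It splits into cylinders $X_\xi$, $\xi\in\Gamma_i$; choose $x_\xi\in X_\xi$. Let $v$ be the mean of all the $a(x_\xi)$, and let $v_\xi$ be their mean over the neighbours of $\xi$. The mean of $\|v_\xi-v\|^2$ is at most $l_i^2/i^4$. So all but at most $i^{-4}N_i$ vertices are {\it good}, in the sense that $\|v_\xi-v\|\le l_i$.

If $E^y$ meets $X_\xi$, then $|F(x_{\xi'},y)|\le l_i$ for each neighbour $\xi'$ of $\xi$. For good $\xi$ this gives $|v\cdot b(y)|\le2l_i$. By (\ref{loc}), the union of the good $X_\xi$ meets $A$ in a set of measure at most $4Ml_i^2$. For any other $\xi$, (\ref{loc}) with the vector $a(x_\xi)$ gives $\mu(A\cap X_\xi)\le Md_{i+1}^2$. Summing over all cylinders,
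$$\mu(A)\le4ML_{i-1}l_i^2+Mi^{-4}L_id_{i+1}^2=4Mi^{-2}+M(i+1)^2i^{-4}.$$
Letting $i\to\infty$ contradicts $\mu(A)>0$. By (\ref{link}), $F\in J_V(E)$.
\end{proof}

\end{document}
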